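\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}[The]{Example}
\newtheorem{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\hM}{\widehat{\mathfrak{M}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\du}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
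\renewcommand{\geq}{\geqslant}

\title[The vanishing contact structure problem]{Convergence and non-convergence in the vanishing contact structure problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 49L25, 37J51}
\keywords{Hamilton-Jacobi equation, vanishing contact structure, vanishing discount, Mather measures, weak KAM theory}

\begin{document}

\begin{abstract}
We consider the equations $H^\gl(x,Du,u)=c$ on a closed manifold, where $H^\gl$ tends to a convex and coercive Hamiltonian $G(x,p)$. We prove that bounded families of solutions converge if the perturbation has a leading term which increases with $u$ on average over Mather measures and is compatible with the flat faces of the critical sublevel sets of $G$. The Hamiltonians $H^\gl$ need not be convex, monotone or differentiable. The condition on faces is void if $G$ is strictly convex. It cannot be dropped, even for $H(x,p,\gl u)$ with $H$ smooth, convex in $p$ and $H_u>0$. For monotone families with no prescribed leading term, we determine all possible limits and characterize those $G$ for which convergence always holds.
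\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

Let $M$ be a closed connected Riemannian manifold. We write $(x,v)$, $(x,p)$ and $(x,v,p)$ for points of $TM$, $T^*M$ and $TM\oplus T^*M$, and $\du{p,v}$ for the duality pairing. Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense. Let $G(x,p)$ be a convex and coercive Hamiltonian with critical value $c=c(G)$, and let $H^\gl(x,p,u)$, $\gl\in(0,1]$, be Hamiltonians which tend to $G$ as $\gl\to0$. The \emph{vanishing contact structure problem} asks whether the solutions $u^\gl$ of
\begin{equation}\label{HJl}\tag{HJ$_\gl$}
H^\gl\big(x,Du(x),u(x)\big)=c,\quad x\in M,
\end{equation}
converge, and which solution of
\begin{equation}\label{HJ0}\tag{HJ$_0$}
G\big(x,Du(x)\big)=c,\quad x\in M,
\end{equation}
they select. Solutions and subsolutions of \eqref{HJ0} are called \emph{critical}.

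For $H^\gl=G+\gl u$, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved convergence to
\begin{equation}\label{ustar}
u_*(x)=\min_{\mu\in\frM}\int_M h(y,x)\,d\mu(y),
\end{equation}
where $h$ is the Peierls barrier and $\frM$ is the set of projected Mather measures. Ziliotto \cite{Zil} showed that convergence can fail if $G$ is not convex. General families were taken up by Chen, Cheng, Ishii and Zhao \cite{CCIZ}. Their hypotheses (SH1)--(SH4) say that $G$ is convex and coercive and that $\{H^\gl\}$ is what we shall call \emph{admissible}: each $H^\gl$ is continuous and strictly increasing in $u$, and for every $r>0$,
\begin{equation}\label{adm}
|H^\gl(x,p,u)-G(x,p)|\leq\kappa^\gl_r|u|\quad\text{if }|u|\leq r,\qquad\lim_{\gl\to0}\kappa_r^\gl=0.
\end{equation}
Their main theorem gives $u^\gl\to u_*$ under one more hypothesis, (SH5):
\begin{equation}\label{SH5}
\delta^\gl|u|\leq|H^\gl-G|\leq K^\gl|u|\quad\text{if }|p|,|u|\leq R_0,\qquad\lim_{\gl\to0}\delta^\gl/K^\gl=1,
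\end{equation}
where $R_0$ bounds $\|u^\gl\|_\infty$ and $\Lip(u^\gl)$. Thus the perturbation has to be a linear discount to leading order. See also \cite{GMT}.

Later work goes beyond \eqref{SH5} for $H^\gl=H(x,p,\gl u)$, at the price of assuming that $H$ is convex in $p$ for every $u$. Wang, Yan and Zhang \cite{WYZ} treated Tonelli Hamiltonians, and Zavidovique \cite{Zav} allowed a discount coefficient that vanishes away from the Aubry set. Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} assumed that the Lagrangian has a $u$-derivative at $u=0$ whose integral against each Mather measure is negative. Davini, Ni, Yan and Zavidovique \cite{DNYZ} removed pointwise monotonicity from that result. Most recently, Ni and Zavidovique \cite{NZ} replaced the derivative by a leading term $a(x,v)\sgn(u)|u|^q$ with $a\geq0$. We return to the papers \cite{Chen1,Chen2} after Main Result \ref{R3}.

Our first aim is a theorem for an arbitrary leading term, in which only $G$ has to be convex. Our second aim is to find out what remains true when its hypotheses are removed.

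\medskip
We need some notation to state the assumptions. Let $L(x,v)=\sup_p[\du{p,v}-G(x,p)]$ be the Lagrangian of $G$, and put
\begin{gather*}
Z(x)=\{p:G(x,p)\leq c\},\\
\Sigma=\{(x,v,p):G(x,p)=c,\ \du{p,v}=L(x,v)+c\},\qquad
\Sigma(x,v)=\{p:(x,v,p)\in\Sigma\}.
\end{gather*}
If $v\neq0$ and $\Sigma(x,v)\neq\emptyset$, then $\Sigma(x,v)$ is the face of $Z(x)$ on which $\du{\cdot,v}$ is maximal. It is a single point if $Z(x)$ is \emph{strictly convex}, that is, convex with no segment in its boundary. Let $\hM$ be the set of probability measures on $\Sigma$ whose projection to $TM$ is a Mather measure (see Section \ref{sec2}). We assume the following.

\begin{enumerate}[\rm({A}1)]
\item $G\in C(T^*M)$ is convex and coercive in the fibers, and $H^\gl\in C(T^*M\times\R)$.
\item There are positive numbers $\ep_\gl\to0$ and a continuous function $F$ such that either
\begin{enumerate}[\rm(a)]
\item $(H^\gl-G)/\ep_\gl\to F(x,p,u)$ locally uniformly, or
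\item $G$ is superlinear, $H^\gl$ is convex in $p$, and the Lagrangian $L^\gl$ of $H^\gl$ satisfies $(L-L^\gl)/\ep_\gl\to F(x,v,u)$ locally uniformly.
\end{enumerate}
In both cases we regard $F$ as a function of $(x,v,p,u)$ and set
\[
I(w,m)=\int_\Sigma F\big(x,v,p,w(x)\big)\,dm,\qquad w\in C(M),\ m\in\hM.
\]
\item Let $(x,v)$ lie in the support of a Mather measure, $p,q\in\Sigma(x,v)$ and $u\in\R$. Then $F(x,v,p,u)=F(x,v,q,u)$ if $v\ne0$, and $\sgn F(x,v,p,u)=\sgn F(x,v,q,u)$ if $v=0$.
\item For every critical subsolution $w$ and every $m\in\hM$, the function $t\mapsto I(w+t,m)$ is strictly increasing on $\R$.
\end{enumerate}

Assumption (A3) is void if $G$ is strictly convex. It is also void if $F$ does not depend on $p$, in particular in case (b). Assumption (A4) holds if $F$ is strictly increasing in $u$. For $F=a(x,v)u$ it is the integral condition introduced in \cite{CFZZ}.

Let $\cF$ be the set of critical subsolutions $w$ with $I(w,m)\leq0$ for all $m\in\hM$. By a \emph{bounded family} we mean a family of functions on $M$, defined for all small $\gl$, which is equi-bounded and equi-Lipschitz.

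\begin{Result}\label{R1}
Assume (A1)--(A4). Equation \eqref{HJl} has a bounded family of solutions if and only if $\cF$ is nonempty and uniformly bounded above. Every such family converges uniformly, as $\gl\to0$, to the largest element $u^0$ of $\cF$. This function is a critical solution, and $u^0(x)$ is the only root $t$ of
\begin{equation}\label{root}
\max_{m\in\hM}\int_\Sigma F\big(y,v,p,\,t-h(y,x)\big)\,dm(y,v,p)=0.
\end{equation}
\end{Result}

The main theorem of \cite{CCIZ} is the case $F=u$, see Remark \ref{recover}. The convergence theorems of \cite{WYZ,Zav,CFZZ,NZ}, and the convergence of bounded families under the Lagrangian hypotheses of \cite{DNYZ}, correspond to $F=a(x,v)\sgn(u)|u|^q$.

Next we drop \eqref{SH5} and put nothing in its place. Let $\cA$ be the projected Aubry set, and let $\cL(G)$ be the set of critical solutions $u$ such that
\begin{enumerate}[\rm(L1)]
\item $\min_{\supp\mu}u\leq0$ for every $\mu\in\frM$;
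\item for every $x\in M$ there is $y\in\cA$ with $u(y)\geq0$ and $u(x)=u(y)+h(y,x)$.
\end{enumerate}

\begin{Result}\label{R2}
Let $G\in C(T^*M)$ be convex and coercive in the fibers.
\begin{enumerate}[\rm(1)]
\item For every admissible family, all limit points of $u^\gl$ as $\gl\to0$ lie in $\cL(G)$. Conversely, every element of $\cL(G)$ is the limit of $u^\gl$ for some admissible family.
\item The set $\cL(G)$ has a least and a greatest element, namely
\[
\underline u(x)=\min_{y\in\cA}h(y,x),\qquad
\overline u(x)=\inf_{\mu\in\frM}\ \max_{y\in\supp\mu}h(y,x).
\]
\item The solutions converge for every admissible family if and only if $u_*\leq0$ on $\cA$.
\end{enumerate}
\end{Result}

It was shown in \cite[Theorem 4.4]{CCIZ} that (SH5) is superfluous if the constants are critical subsolutions. Part (3) is the exact criterion.

\medskip
\noindent\emph{Applications.} Consider the nonlinear discounted equation
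\begin{equation}\label{ND}
H(x,Du,\gl u)=c(G),\qquad G:=H(\cdot,\cdot,0),
\end{equation}
under the hypothesis
\begin{itemize}
\item[(D)] $H$ and $H_u$ are continuous, $H_u>0$, and $G$ is convex and coercive in the fibers.
\end{itemize}
In \cite[Main Result 3]{CCIZ} the quotient $(G-c)/H_u(x,p,0)$ is required to be convex as well. One would like (D) alone to give convergence. This turns out to depend on the shape of the sets $Z(x)$.

\begin{Result}\label{R3}\hfill
\begin{enumerate}[\rm(1)]
\item Assume (D), and let every $Z(x)$ be strictly convex. This is automatic if $\dim M=1$, or if $G$ is strictly convex or real analytic in $p$. Then \eqref{ND} has a unique solution $u^\gl$ for small $\gl$, and uniformly in $x$,
\begin{equation}\label{ratio}
\lim_{\gl\to0}u^\gl(x)=\min_{m\in\hM}\frac{\int H_u(y,p,0)\,h(y,x)\,dm(y,v,p)}{\int H_u(y,p,0)\,dm(y,v,p)}.
\end{equation}
\item Let $K\subset\R^n$ be any compact convex set with nonempty interior which is not strictly convex. On the torus $\T^n$ there is an $H$ satisfying (D) and $1\leq H_u\leq5$ such that every $Z(x)$ is affinely equivalent to $K$ and $u^\gl$ does not converge.
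\item For every $n\geq2$ there is an $H\in C^\infty(T^*\T^n\times\R)$, convex and superlinear in $p$ for every $u$, with $1\leq H_u\leq5$, such that $u^\gl$ does not converge.
\end{enumerate}
\end{Result}

Part (3) shows that \cite[Theorem 1.5]{Chen1} and \cite[Theorem A]{Chen2}, as stated in their arXiv versions, need an additional hypothesis. Both papers deduce the $u$-differentiability of the Lagrangian from that of $H$, and this can fail when $G$ has flat pieces (Remark \ref{notdiff}). Results which assume an expansion of the Lagrangian, such as those of \cite{CFZZ,NZ}, are not affected.

We give two more applications. The linear discount problem converges for a nonconvex Hamiltonian if its critical level is regular and bounds strictly convex sets (Theorem \ref{nonconvex}), and here too strictness is needed (Corollary \ref{quasi}). Maximal solutions converge for sign-changing discount coefficients, with no hypothesis on the Mather quotient (Theorem \ref{sign}); compare \cite{NYZ}.

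The proof of Main Result \ref{R1} uses no calibrated curves, which are not available for nonconvex $H^\gl$. We construct classical strict subsolutions of \eqref{HJl} and slide them up against $u^\gl$. The construction adapts Evans' perturbed test functions \cite{Evans}. The correctors come from convex duality with closed measures, in the spirit of \cite{Gomes,IMT}.

Section \ref{sec2} recalls the weak KAM theory that we need. Section \ref{sec3} studies subsolutions of \eqref{HJl}. Main Results \ref{R1} and \ref{R2} are proved in Section \ref{sec4}. Section \ref{sec5} contains the applications, including Main Result \ref{R3}(1), and Section \ref{sec6} contains the counterexamples.

\section{Preliminaries}\label{sec2}

Let $G\in C(T^*M)$ be convex and coercive in the fibers. Its Lagrangian $L:TM\to(-\infty,+\infty]$ is lower semicontinuous, bounded below and superlinear. The Peierls barrier is $h(y,x)=\liminf_{t\to\infty}h_t(y,x)$, where $h_t(y,x)$ is the infimum of $\int_0^t[L(\xi,\dot\xi)+c]\,ds$ over absolutely continuous curves from $y$ to $x$. The projected Aubry set is $\cA=\{y:h(y,y)=0\}$. A probability measure $\tilde\mu$ on $TM$ is \emph{closed} if $\int|v|\,d\tilde\mu<\infty$ and $\int\du{D\psi,v}\,d\tilde\mu=0$ for all $\psi\in C^1(M)$.

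The following facts are known, see \cite[Section 2]{CCIZ} and \cite{Fathi,FS}.

\begin{Pro}\label{facts}\hfill
\begin{enumerate}[\rm(1)]
\item Every subsolution of $G(x,Du)=a$ is Lipschitz, with constant $\max\{|p|:G(x,p)\leq a\}$.
\item Let $f\in C(M)$, and let $w$ be Lipschitz with $G(x,Dw)+f\leq c$ a.e. For each $\eta>0$ there is $w_\eta\in C^\infty(M)$ with $\|w_\eta-w\|_\infty\leq\eta$ and $G(x,Dw_\eta)+f\leq c+\eta$.
\item The function $h$ is Lipschitz, and $\cA$ is nonempty and compact. Each $-h(\cdot,x)$ is a critical subsolution, and $\min_{y\in\cA}h(y,\cdot)$ is a critical solution. Critical subsolutions satisfy $w(x)-w(y)\leq h(y,x)$, and critical solutions satisfy
\begin{equation}\label{rep}
u(x)=\min_{y\in M}[u(y)+h(y,x)]=\min_{y\in\cA}[u(y)+h(y,x)].
\end{equation}
\item If $0\leq f\in C(M)$ and $G(x,Du)+f=c$ has a subsolution, then $f=0$ on $\cA$. There is such an $f$ whose zero set is exactly $\cA$.
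\item The minimum of $\int L\,d\tilde\mu$ over closed probability measures exists and equals $-c$.
\end{enumerate}
\end{Pro}

The minimizers in (5) are the \emph{Mather measures}, and $\frM$ consists of their projections to $M$. We also use the stability of viscosity solutions, Perron's method \cite{Ishii}, and the following result.

\begin{Pro}[{\cite[Theorems 3.2 and 3.3]{CCIZ}}]\label{comp}
If $H^\gl$ is continuous and strictly increasing in $u$ and \eqref{HJl} has a Lipschitz solution, then every subsolution lies below every supersolution. For an admissible family, \eqref{HJl} has a unique solution $u^\gl$, and $\{u^\gl\}$ is a bounded family.
\end{Pro}

Let
\[
\Delta(x,v,p)=L(x,v)+G(x,p)-\du{p,v}\geq0.
\]
This function is lower semicontinuous. For each $(x,p)$ it vanishes at some $v$, namely at the subgradients of $G(x,\cdot)$ at $p$. Since $L$ is superlinear, the sets $\{\Delta\leq1,\ |p|\leq R\}$ are compact. Hence $\Sigma=\{\Delta=0,\ G=c\}$ is compact. A probability measure $m$ on $\Sigma$ belongs to $\hM$ if and only if
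\begin{equation}\label{hatM}
\int\du{p,v}\,dm=0\quad\text{and}\quad\int\du{D\psi,v}\,dm=0\quad\text{for all }\psi\in C^1(M).
\end{equation}
So $\hM$ is weakly compact. Assumption (A2) will be used only through the next formula.

\begin{Lem}\label{unify}
Under {\rm(A1)--(A2)}, locally uniformly in $(x,p,u)$ as $\gl\to0$,
\begin{equation}\label{exp}
H^\gl(x,p,u)-G(x,p)=\max_{v:\ \Delta(x,v,p)\leq1}\big[\ep_\gl F(x,v,p,u)-\Delta(x,v,p)\big]+o(\ep_\gl).
\end{equation}
In particular, $H^\gl-G=O(\ep_\gl)$ locally uniformly.
\end{Lem}

\begin{proof}
In case (a) the maximum equals $\ep_\gl F$, because $\min_v\Delta=0$. In case (b), convex duality gives $H^\gl-G=\sup_v[L-L^\gl-\Delta]$, and the bracket is concave in $v$. For $(x,p,u)$ in a compact set, the bracket is $O(\ep_\gl)$ where $\Delta=0$, and is $-1+O(\ep_\gl)$ where $\Delta=1$. As $G$ is superlinear, $\Delta$ is finite and continuous. By concavity, the supremum may therefore be restricted to $\{\Delta\leq1\}$ for small $\gl$. There $L-L^\gl=\ep_\gl F+o(\ep_\gl)$ uniformly.
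\end{proof}

A \emph{lift} of a measure $\tilde\mu$ on $TM$ is a measure on $TM\oplus T^*M$ which projects to $\tilde\mu$. The set $E$ in the next lemma need not have convex fibers.

\begin{Lem}\label{lift}
Let $w$ be Lipschitz, and let $E\subset T^*M$ be a compact set containing $(x,Dw(x))$ for a.e.\ $x$. Then every closed probability measure $\tilde\mu$ has a lift $m$ such that $(x,p)\in E$ holds $m$-a.e.\ and $\int\du{p,v}\,dm\geq0$.
\end{Lem}

\begin{proof}
By compactness, all fibers $E_x$ are nonempty and $\sigma(x,v)=\max_{p\in E_x}\du{p,v}$ is upper semicontinuous. Take a finite smooth partition of unity $\{\chi_i\}$ subordinate to charts. Let $w_{i,j}$ be the mollification of $w$ at scale $1/j$ in the $i$-th chart, and put $w_j=\sum_i\chi_iw_{i,j}$. Then
\[
Dw_j=\sum_i\chi_iDw_{i,j}+\sum_i(w_{i,j}-w)D\chi_i .
\]
The second sum tends to zero uniformly, and $Dw_{i,j}(x)$ is an average of values of $Dw$ near $x$. Hence the $Dw_j$ are uniformly bounded, and $\limsup_j\du{Dw_j(x),v}\leq\sigma(x,v)$ for every $(x,v)$. Since $\int\du{Dw_j,v}\,d\tilde\mu=0$, Fatou's lemma gives $\int\sigma\,d\tilde\mu\geq0$. Choose a Borel selection $p(x,v)\in E_x$ of maximizers, and let $m$ be the image of $\tilde\mu$ under $(x,v)\mapsto(x,v,p(x,v))$.
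\end{proof}

For example, let $f$ be as in the last sentence of Proposition \ref{facts}(4), let $E=\{G+f\leq c\}$, and let $\tilde\mu$ be a Mather measure. The lemma gives $0\leq\int(L+c-f)\,d\tilde\mu=-\int f\,d\tilde\mu$. We recover the known inclusion $\supp\mu\subset\cA$ for $\mu\in\frM$.

\section{Limits and existence of subsolutions}\label{sec3}

In this section we assume (A1)--(A2). We first find the constraints on limits of subsolutions.

\begin{Pro}\label{necessary}
Let $\gl_k\to0$, and let $w_k$ be equi-Lipschitz subsolutions of {\rm(HJ$_{\gl_k}$)} which converge uniformly to $w$. Then every Mather measure $\tilde\mu$ has a lift $m\in\hM$ with $I(w,m)\leq0$. If {\rm(A3)} holds, then $w\in\cF$.
\end{Pro}

\begin{proof}
Let $R$ be a common Lipschitz constant. Put $\ep_k=\ep_{\gl_k}$ and
\[
F_k(x,p)=\big[H^{\gl_k}(x,p,w_k(x))-G(x,p)\big]/\ep_k.
\]
By Lemma \ref{unify}, $|F_k|\leq C$ for $|p|\leq R$. A Lipschitz subsolution satisfies its inequality almost everywhere, so Lemma \ref{lift} applies to $w_k$ and $E=\{|p|\leq R,\ G+\ep_kF_k\leq c\}$. Let $m_k$ be the resulting lift of $\tilde\mu$. Since $\int L\,dm_k=-c$,
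\begin{equation}\label{key}
0\leq\int\Delta\,dm_k\leq\int(G-c)\,dm_k\leq-\ep_k\int F_k\,dm_k\leq C\ep_k.
\end{equation}
Moreover $G-c\leq C\ep_k$ holds $m_k$-a.e., and so $\int|G-c|\,dm_k\leq2C\ep_k$.

The measures $m_k$ are tight, because they have the same projection and $|p|\leq R$. Along a subsequence they converge weakly to a lift $m$ of $\tilde\mu$. By lower semicontinuity, $\int(\Delta+|G-c|)\,dm=0$. Thus $m\in\hM$. In particular $\tilde\mu$ has compact support, so all the $m_k$ are carried by one compact set. Uniformly on this set,
\[
F(x,v,p,w_k(x))\leq F_k(x,p)+\Delta(x,v,p)/\ep_k+o(1).
\]
This follows from \eqref{exp} where $\Delta\leq1$, and from the boundedness of $F$ and $F_k$ where $\Delta>1$. Integrating against $m_k$ and using \eqref{key}, we get $I(w,m)\leq0$.

Now assume (A3). By stability, $w$ is a critical subsolution. Let $m\in\hM$ be arbitrary, and let $m_0$ and $m_1$ be its restrictions to $\{v=0\}$ and $\{v\ne0\}$.

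If $(x,0,p)\in\Sigma$, then $L(x,0)=-c$, so the Dirac mass at $(x,0)$ is a Mather measure. By the first part, $F(x,0,q,w(x))\leq0$ for some $q\in\Sigma(x,0)$. By (A3), the same holds with $p$ in place of $q$. So $m_0$ makes a nonpositive contribution to $I(w,m)$.

If $m_1\ne0$, its normalization satisfies \eqref{hatM}, and so projects to a Mather measure $\tilde\mu_1$ carried by $\{v\neq0\}$. By (A3), $I(w,\cdot)$ has the same value at all lifts of $\tilde\mu_1$ in $\hM$. By the first part this value is nonpositive. Hence $I(w,m)\leq0$.
\end{proof}

Taking $H^\gl=G$ and $F=0$, we see that every Mather measure has a lift in $\hM$. Thus $\hM$ is nonempty and projects onto $\frM$, and $\frM$ is compact.

Conversely, strict inequalities against $\hM$ produce strict subsolutions.

\begin{Pro}\label{sufficient}
Let $w$ be a critical subsolution and $J\subset\R$ a compact interval, possibly a point. Suppose that $I(w-t,m)<0$ for all $t\in J$ and $m\in\hM$. Then for small $\gl$ there are functions $\phi^\gl_t\in C^1(M)$, depending continuously on $t\in J$, such that
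\[
H^\gl\big(x,D\phi^\gl_t(x),\phi^\gl_t(x)\big)<c\quad\text{for all }(x,t)\in M\times J.
\]
They are equi-Lipschitz, and $\phi^\gl_t\to w-t$ uniformly on $M\times J$ as $\gl\to0$.
\end{Pro}

\begin{proof}
\emph{Step 1.} We find $\psi_t\in C^1(M)$ and $N_t\geq0$, continuous in $t\in J$, such that
\begin{equation}\label{corr}
\du{D\psi_t(x)-N_tp,v}+F(x,v,p,w(x)-t)<0\quad\text{on }\Sigma.
\end{equation}
Fix $t$, and let $f=F(x,v,p,w(x)-t)\in C(\Sigma)$. Let $\mathcal C\subset C(\Sigma)$ be the convex cone of functions $\du{D\psi-Np,v}$ with $\psi\in C^1(M)$ and $N\geq0$. Suppose that $f+\mathcal C$ misses the open cone of strictly negative functions. The Hahn-Banach and Riesz theorems give a probability measure $m$ on $\Sigma$ with $\int(f+g)\,dm\geq0$ for all $g\in\mathcal C$. Hence $\int f\,dm\geq0$, and $\int g\,dm\geq0$ for all $g\in\mathcal C$. The second property says that the projection of $m$ is closed and that $\int(L+c)\,dm=\int\du{p,v}\,dm\leq0$. So $m\in\hM$ by Proposition \ref{facts}(5), and $I(w-t,m)\geq0$, a contradiction.

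Thus \eqref{corr} can be solved for each $t$, and the same pair $(\psi,N)$ works for nearby values of $t$. The left side is affine in $(\psi,N)$, so a finite partition of unity on $J$ gives the continuous choice.

\emph{Step 2.} By Proposition \ref{facts}(2), choose $w^\gl\in C^\infty(M)$ with $\|w^\gl-w\|_\infty\leq\ep_\gl^2$ and $G(x,Dw^\gl)\leq c+\ep_\gl^2$. These functions are equi-Lipschitz. Put
\[
\phi^\gl_t=(1-\ep_\gl N_t)\,w^\gl+\ep_\gl\psi_t-t.
\]
Only the strict inequality needs proof. Suppose that it fails at $(\gl_k,x_k,t_k)$, where $\gl_k\to0$. Write $\ep_k=\ep_{\gl_k}$, $u_k=\phi^{\gl_k}_{t_k}(x_k)$, $q_k=Dw^{\gl_k}(x_k)$ and
\[
p_k=D\phi^{\gl_k}_{t_k}(x_k)=q_k+\ep_k\big(D\psi_{t_k}(x_k)-N_{t_k}q_k\big).
\]
Let $v_k$ attain the maximum in \eqref{exp} at $(x_k,p_k,u_k)$. The $v_k$ are bounded. Since $\du{q_k,v_k}-L(x_k,v_k)\leq c+\ep_k^2$, we have
\begin{align*}
c&\leq\du{p_k,v_k}-L(x_k,v_k)+\ep_kF(x_k,v_k,p_k,u_k)+o(\ep_k)\\
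&\leq c+\ep_k\big[\du{D\psi_{t_k}(x_k)-N_{t_k}q_k,v_k}+F(x_k,v_k,p_k,u_k)\big]+o(\ep_k).
\end{align*}
Pass to a subsequence with $(x_k,v_k,p_k,t_k)\to(x,v,p,t)$. Then $q_k\to p$, so $G(x,p)\leq c$. The first line and the lower semicontinuity of $L$ give $c\leq\du{p,v}-L(x,v)\leq G(x,p)$. Hence $(x,v,p)\in\Sigma$. The second line shows that the left side of \eqref{corr} is nonnegative at this point, a contradiction.
\end{proof}

The following consequence takes the place of the comparison principle.

\begin{Pro}\label{slide}
Let $w$ be a critical subsolution with $I(w-t,m)<0$ for all $t>0$ and $m\in\hM$. Let $u^\gl$ be supersolutions of \eqref{HJl} which are uniformly bounded below. Then $\liminf_{\gl\to0}\min_M(u^\gl-w)\geq0$.
\end{Pro}

\begin{proof}
Fix $\delta>0$, and choose $T>\delta$ with $w-T\leq u^\gl-1$ for all $\gl$. Apply Proposition \ref{sufficient} with $J=[\delta,T]$. For small $\gl$, the continuous function $t\mapsto\min_M(u^\gl-\phi^\gl_t)$ is positive at $t=T$. It has no zero in $J$, because a classical strict subsolution cannot touch a supersolution from below. Hence $u^\gl>\phi^\gl_\delta$, and $\phi^\gl_\delta\to w-\delta$ uniformly.
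\end{proof}

\section{Convergence of the solutions and the set of possible limits}\label{sec4}

\subsection{Families with a leading term}
Assumption (A4) concerns only shifts by constants. To obtain \eqref{root} we need a little more.

\begin{Lem}\label{mono}
Assume {\rm(A1), (A2)} and {\rm(A4)}. If $w_1\leq w_2$ are critical subsolutions, then $I(w_1,m)\leq I(w_2,m)$ for all $m\in\hM$.
\end{Lem}

\begin{proof}
Let $w_i^j$ be the approximation of $w_i$ given by Proposition \ref{facts}(2) with $\eta=1/j$. On $\Sigma$ we have $\du{Dw_i^j,v}\leq L+c+1/j=\du{p,v}+1/j$. By \eqref{hatM}, both pairings have integral zero. Hence $\du{Dw_i^j,v}\to\du{p,v}$ in $L^1(m)$ for $i=1,2$.

Put $z=w_2-w_1$, and let $g\in C^1(\R)$ and $\psi\in C^1(M)$. Apply \eqref{hatM} to the test function $g(w_2^j-w_1^j)\psi$ and let $j\to\infty$. This gives $\int g(z)\du{D\psi,v}\,dm=0$. Taking $\psi=w_1^j$ and passing to the limit, we also get $\int g(z)\du{p,v}\,dm=0$.

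Disintegrate $m=\int m_s\,d\nu(s)$ over the values $s\geq0$ of $z$. As $g$ is arbitrary and $C^1(M)$ is separable, $m_s$ satisfies \eqref{hatM} for $\nu$-a.e.\ $s$. By (A4), $I(w_2,m_s)=I(w_1+s,m_s)\geq I(w_1,m_s)$ for $\nu$-a.e.\ $s$. Now integrate in $s$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{R1}]
Let $\{u^\gl\}$ be a bounded family of solutions, and let $u$ be a limit point as $\gl\to0$. Then $u$ is a critical solution, and $u\in\cF$ by Proposition \ref{necessary}. If $w\in\cF$, then (A4) gives $I(w-t,m)<0$ for all $t>0$ and $m\in\hM$, so $u\geq w$ by Proposition \ref{slide}. Thus every limit point is the largest element $u^0$ of $\cF$. By the Arzel\`a-Ascoli theorem the whole family converges. In particular $\cF$ is nonempty and bounded above.

By Lemma \ref{mono}, $\cF$ consists of all critical subsolutions $w\leq u^0$. Hence, by \eqref{rep}, $t-h(\cdot,x)\in\cF$ if and only if $t\leq u^0(x)$. So the left side of \eqref{root} is nonpositive exactly for $t\leq u^0(x)$. It is continuous and strictly increasing in $t$, and therefore $u^0(x)$ is its only zero.

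Finally, suppose that $w\in\cF$ and that all elements of $\cF$ are at most $C$. Proposition \ref{sufficient} gives equi-Lipschitz subsolutions $\phi^\gl\to w-1$. Choose $R\geq\sup_\gl\Lip(\phi^\gl)$ such that $G>c+1$ for $|p|\geq R-1$. For small $\gl$, let $u^\gl$ be the supremum of all $R$-Lipschitz subsolutions $z$ of \eqref{HJl} with $\phi^\gl\leq z\leq C+1$. It is an $R$-Lipschitz subsolution. By Proposition \ref{necessary} the limit points of $u^\gl$ lie in $\cF$, so $u^\gl<C+1$ for small $\gl$.

Suppose that a $C^1$ function $\varphi$ touches $u^\gl$ from below at $x_0$, with $H^\gl(x_0,D\varphi(x_0),\varphi(x_0))<c$. Then $|D\varphi(x_0)|\leq R$. Since $H^\gl\to G$ locally uniformly, $|D\varphi(x_0)|<R-1$ if $\gl$ is small. On a small ball around $x_0$, replace $u^\gl$ by $\max\{u^\gl,\varphi+\eta-d(\cdot,x_0)^2\}$, where $d$ is the Riemannian distance. For small $\eta>0$ this gives a competitor which is larger at $x_0$, a contradiction. So $u^\gl$ is a solution.
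\end{proof}

\begin{Rem}\label{recover}
Let an admissible family satisfy \eqref{SH5}, and put $\ep_\gl=K^\gl$, which tends to zero by \eqref{adm}. Then $\rho^\gl=H^\gl-G-\ep_\gl u$ is $o(\ep_\gl)$ uniformly on $\{|p|,|u|\leq R_0\}$. Compose $\rho^\gl$ with the radial retractions in $p$ and $u$ onto this set. The function $u^\gl$ still solves the modified equation, which satisfies (A1)--(A4) with $F=u$. Formula \eqref{root} becomes \eqref{ustar}, and we obtain the main theorem of \cite{CCIZ}.
\end{Rem}

\subsection{Arbitrary admissible families}
We write $s^+=\max\{s,0\}$ and $s^-=\max\{-s,0\}$.

\begin{proof}[Proof of Main Result \ref{R2}]
\emph{Step 1: limit points lie in $\cL(G)$.} Let $u_k=u^{\gl_k}\to u$, where $\gl_k\to0$, and let $R$ bound $\|u_k\|_\infty$ and $\Lip(u_k)$. Then $u$ is a critical solution.

Suppose that $u>0$ on $\supp\mu$, where $\mu$ is the projection of a Mather measure $\tilde\mu$. Fix $k$ with $u_k>0$ on $\supp\mu$. Apply Lemma \ref{lift} to $u_k$ and $E=\{|p|\leq R,\ H^{\gl_k}(x,p,u_k(x))\leq c\}$. By strict monotonicity, $G<c$ almost everywhere for the resulting lift $m$. So $0\leq\int\du{p,v}\,dm\leq\int(L+G)\,dm<0$. This contradiction proves (L1).

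By Proposition \ref{facts}(4), take a continuous $f\geq0$ with zero set $\cA$ and a subsolution $\psi$ of $G+f=c$. Fix $x\in M$, and for $\theta\in(0,1)$ put $w_\theta=\theta\psi-(1-\theta)h(\cdot,x)$. By convexity, $G(y,Dw_\theta)+\theta f\leq c$ a.e. Approximate $w_\theta$ as in Proposition \ref{facts}(2), use the approximations as test functions from below for $u_k$, and pass to the limit with $k$ and $\theta$ fixed. We obtain a minimum point $y$ of $u_k-w_\theta$ and a covector $p$ such that
\[
G(y,p)\leq c-\theta f(y),\qquad H^{\gl_k}(y,p,u_k(y))\geq c.
\]
Strict monotonicity gives $u_k(y)\geq0$, and \eqref{adm} gives $\theta f(y)\leq\kappa^{\gl_k}_RR$. Let $k\to\infty$ and then $\theta\to0$, along subsequences. We find a minimum point $y$ of $u+h(\cdot,x)$ with $u(y)\geq0$ and $f(y)=0$. By \eqref{rep}, this is (L2).

\emph{Step 2: every $u\in\cL(G)$ is a limit.} Put
\[
g(x,s)=\big(s-u^+(x)\big)^+-\big(s+u^-(x)\big)^-.
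\]
This function is continuous and nondecreasing in $s$, and $|g(x,s)|\leq|s|$. It vanishes exactly when $s$ lies between $0$ and $u(x)$. For $0<\sigma\leq\gl\leq1$, let $z^{\gl,\sigma}$ be the solution of
\[
G(x,Dz)+\gl g(x,z)+\sigma z=c.
\]
It lies between $u-\|u\|_\infty$ and $u+\|u\|_\infty$, so these solutions are equi-bounded and equi-Lipschitz. Let $z^\gl$ be a limit point as $\sigma\to0$. It solves $G(x,Dz)+\gl g(x,z)=c$, and so does $u$.

Hence $z=\max\{z^\gl,u\}$ is a subsolution of that equation, and $g(x,z(x))\geq0$. So $z$ is a critical subsolution, and $g(y,z(y))=0$ on $\cA$ by Proposition \ref{facts}(4). Thus $z\leq u^+$ on $\cA$. Given $x$, take $y$ as in (L2). Then
\[
z^\gl(x)\leq z(x)\leq z(y)+h(y,x)\leq u(y)+h(y,x)=u(x).
\]
On the other hand, for $t>0$ the function $g(x,u(x)-t)$ is nonpositive, and it is negative on $\{u<t\}$. By (L1), its integral against each $\mu\in\frM$ is negative. Proposition \ref{slide}, applied to $G+\gl g$, now shows that $z^\gl\to u$ uniformly.

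Choose $\sigma(\gl)\in(0,\gl]$ with $\|z^{\gl,\sigma(\gl)}-z^\gl\|_\infty\leq\gl$. The family $H^\gl(x,p,s)=G(x,p)+\gl g(x,s)+\sigma(\gl)s$ is admissible, and its solutions converge to $u$. This completes the proof of (1).

\emph{Step 3: the extreme elements.} If $u\in\cL(G)$, then $u\geq\underline u$ by (L2). Also $u\leq\overline u$, by (L1) and the inequality $u(x)\leq u(y)+h(y,x)$.

The critical solution $\underline u$ is nonpositive on $\cA$, so it satisfies (L1). If $\underline u(x)=h(y,x)$ with $y\in\cA$, then $\underline u(y)\geq\underline u(x)-h(y,x)=0$. Hence $\underline u(y)=0$, and (L2) holds.

For $\kappa\in(0,1]$, let $u_\kappa$ be the limit given by Main Result \ref{R1} for the admissible family $G+\gl(\kappa s^+-s^-)$. By Step 1, $u_\kappa\in\cL(G)$. Let $t<\overline u(x)$. Then $\int(t-h(y,x))^-\,d\mu(y)>0$ for every $\mu\in\frM$, and by compactness these integrals have a positive lower bound. So the left side of \eqref{root} is negative for small $\kappa$, which means that $u_\kappa(x)>t$. Therefore $u_\kappa\to\overline u$ as $\kappa\to0$, and the convergence is uniform by equicontinuity. Since $\cL(G)$ is closed under uniform limits, $\overline u\in\cL(G)$. This proves (2).

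\emph{Step 4: the criterion.} If $\underline u=\overline u$, the solutions converge for every admissible family, by (1) and (2). If $\underline u\ne\overline u$, take admissible families with these two limits. Using the first for rational $\gl$ and the second for irrational $\gl$, we get an admissible family without convergence.

It remains to see that $\underline u=\overline u$ if and only if $u_*\leq0$ on $\cA$. Clearly $\underline u\leq u_*\leq\overline u$, so equality gives $u_*=\underline u\leq0$ on $\cA$. Conversely, if $u_*\leq0$ on $\cA$, then $u_*\leq\underline u$ by \eqref{rep}. Fix $x$, and let $\mu$ attain the minimum in \eqref{ustar}. Then $\int h(y,x)\,d\mu(y)\leq\underline u(x)$, while $h(\cdot,x)\geq\underline u(x)$ on $\supp\mu\subset\cA$. Hence $h(\cdot,x)=\underline u(x)$ on $\supp\mu$, and $\overline u(x)\leq\underline u(x)$.
\end{proof}

\section{Applications: discounted equations}\label{sec5}

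\subsection{Application I}
We begin with the nonlinear discounted equation \eqref{ND}.

\begin{proof}[Proof of Main Result \ref{R3}{\rm(1)}]
Assumption (A2)(a) holds with $\ep_\gl=\gl$ and $F=H_u(x,p,0)u$, and (A4) is clear. For $v\neq0$ the set $\Sigma(x,v)$ has at most one point, and $F$ always has the sign of $u$. So (A3) holds.

The set $\cF$ contains the nonpositive critical subsolutions. Its elements are equi-Lipschitz and each is nonpositive somewhere, so $\cF$ is bounded above. Main Result \ref{R1} gives a convergent family of Lipschitz solutions, and \eqref{root} reduces to \eqref{ratio}. Uniqueness follows from Proposition \ref{comp}.

Finally, $G(x,\cdot)=c$ on any segment contained in $\partial Z(x)$. There is no such segment if $\dim M=1$ or if $G$ is strictly convex. If $G$ is real analytic in $p$, it would equal $c$ on a whole line, contrary to coercivity.
\end{proof}

\subsection{Application II}
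Since $F$ may depend on $p$ in a merely continuous way, we can treat the linear discount problem for Hamiltonians with only one convex sublevel set. Some quasiconvex cases were obtained by Gomes, Mitake and Tran \cite{GMT}.

\begin{The}\label{nonconvex}
Let $P\in C^1(T^*M)$ be coercive, and let $c$ be the constant for which $P(x,Du)=c$ has a solution. Suppose that $D_pP\neq0$ on $\{P=c\}$, and that $Z(x)=\{p:P(x,p)\leq c\}$ is strictly convex for each $x$. Then the solutions of $\gl u+P(x,Du)=c$ converge uniformly as $\gl\to0$.
\end{The}

\begin{proof}
The sets $Z(x)$ are nonempty, because $\{P\leq c\}$ is compact and a Lipschitz solution exists. As $D_pP\ne0$ on $\{P=c\}$, the set $Z(x)$ is the closure of $\{P(x,\cdot)<c\}$ and has boundary $\{P(x,\cdot)=c\}$. Hence it depends continuously on $x$. The signed distance to $\partial Z(x)$,
\[
G(x,p)=\max_{|v|=1}\Big[\du{p,v}-\max_{q\in Z(x)}\du{q,v}\Big],
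\]
is therefore continuous, convex and coercive. It has the sign of $P-c$, so $c(G)=0$.

If $q$ is a point of $\partial Z(x)$ nearest to $p$, then $p-q$ is $G(x,p)$ times the outer unit normal at $q$. So $P(x,p)-c=G(x,p)\big(|D_pP(x,q)|+o(1)\big)$ uniformly as $|p-q|\to0$. Thus $a=G/(P-c)$ extends to a positive continuous function on $T^*M$. The discounted equation has the same solutions as $G(x,Du)+\gl a(x,Du)u=0$, and Main Result \ref{R3}(1) applies.
\end{proof}

\subsection{Application III}
The results of Section \ref{sec3} do not need (A4). For $a,V\in C(M)$, consider
\begin{equation}\label{signeq}
G(x,Du)+\gl\big(a(x)u+V(x)\big)=c,
\end{equation}
where $\int a\,d\mu$ may take both signs on $\frM$. For problems of this kind, Ni, Yan and Zavidovique \cite{NYZ} proved convergence of the maximal solution under a sign condition on $a$ and a smallness assumption on the Mather quotient. It is noted in \cite{NZ} that the method there does not remove the latter assumption.

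\begin{The}\label{sign}
Let $G\in C(T^*M)$ be convex and coercive. Suppose that $\int a\,d\mu_0>0$ for some $\mu_0\in\frM$, and that some critical subsolution $w_0$ satisfies $\int(aw_0+V)\,d\mu<0$ for all $\mu\in\frM$. Then \eqref{signeq} has a maximal solution for small $\gl$. It converges uniformly to the largest critical subsolution $w$ with $\int(aw+V)\,d\mu\leq0$ for all $\mu\in\frM$.
\end{The}

The hypothesis on $w_0$ holds, for instance, if $V$ is a sufficiently negative constant.

\begin{proof}
Assumptions (A1)--(A3) hold with $F=au+V$. Proposition \ref{sufficient} gives subsolutions $\phi^\gl\to w_0$. Let $z\geq\phi^\gl$ be a subsolution of \eqref{signeq}, and put $N=\|z\|_\infty$. Below, $C$ is independent of $z$ and $\gl$.

Since $G$ grows at least linearly, $\Lip(z)\leq C(1+\gl N)$. Lemma \ref{lift}, with $E=\{G+\gl(az+V)\leq c\}$, gives $\int(az+V)\,d\mu_0\leq0$. Hence
\[
\max_Mz\int a\,d\mu_0\leq\|a\|_\infty\big(\max_M z-\min_M z\big)+\|V\|_\infty\leq C(1+\gl N).
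\]
As $z\geq\phi^\gl$, it follows that $N\leq C$ for small $\gl$. The supremum $u^\gl$ of these $z$ is thus the largest subsolution, and $\{u^\gl\}$ is a bounded family. By Perron's method, $u^\gl$ is a solution.

Every limit point $u$ lies in $\cF$, by Proposition \ref{necessary}. If $w\in\cF$ and $\theta\in(0,1)$, then Proposition \ref{sufficient} applies to $(1-\theta)w+\theta w_0$ with $J=\{0\}$. Maximality of $u^\gl$ gives $u\geq(1-\theta)w+\theta w_0$. Letting $\theta\to0$, we see that $u$ is the largest element of $\cF$.
\end{proof}

\section{Examples of non-convergence}\label{sec6}

Let $\T=\R/2\pi\Z$. Fix $b\in C^\infty(\T)$ with $0\leq b\leq1/4$ which vanishes only at $0$, and to infinite order there. For $W\in C(\T)$ put
\[
\ell_W(x,p,s)=p_2+\sin x_2+b(x_1)p_1-W(x_1)+s\,(3+p_1\cos x_2).
\]
The idea is as follows. If $W=bQ'$, the solution selected by $\ell_W(x,Du,\gl u)=0$ depends on $Q'(0)$. Since $b$ is flat at $0$, we can change $Q'(0)$ by a fixed amount while changing $W$ as little as we like. We do this infinitely often, at well separated scales.

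\begin{Lem}\label{construct}
There are $W\in C^\infty(\T)$ with $|W|\leq1/4$, positive numbers $\gl_k\to0$, and equi-bounded functions $\varphi_k\in C^\infty(\T^2)$, $k\geq2$, such that
\[
|\partial_1\varphi_k|,\ |\partial_2\varphi_k|\leq\tfrac32,\qquad
|\ell_W(x,D\varphi_k,\gl_k\varphi_k)|\leq3\gl_k/k,
\]
and $\varphi_{2j}(0)\to1$, $\varphi_{2j+1}(0)\to11/12$ as $j\to\infty$.
\end{Lem}

\begin{proof}
Let $q_k=0$ for even $k$ and $q_k=1/2$ for odd $k$. Starting from $Q_2=0$, we construct $Q_k\in C^\infty(\T)$ with $|Q_k'|\leq1$ and $Q_k(t)=q_kt$ near $0$. Given $Q_k$, put
\[
W_k=bQ_k',\qquad U_k=\cos x_2+Q_k(x_1)-q_k/6,\qquad g_k=U_k\,\big(3+Q_k'(x_1)\cos x_2\big).
\]
Then $\ell_{W_k}(x,DU_k,0)=0$. The function $g_k(0,x_2)=(\cos x_2-q_k/6)(3+q_k\cos x_2)$ has mean zero.

Let $\Theta_t$ be the flow of the vector field $X=b(x_1)\partial_1+\partial_2$. Along an orbit, $x_2$ rotates with unit speed, while $x_1$ is monotone and never crosses $0$. So for each $\rho>0$, the time spent outside $\{|x_1|\leq\rho\}$ is bounded independently of the orbit. It follows that $T^{-1}\int_0^Tg_k\circ\Theta_t\,dt\to0$ uniformly as $T\to\infty$. For large $T$, the smooth function $\psi_k=\int_0^T(1-t/T)\,g_k\circ\Theta_t\,dt$ therefore satisfies
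\[
|X\psi_k+g_k|=\Big|\frac1T\int_0^Tg_k\circ\Theta_t\,dt\Big|\leq\frac1k.
\]
For fixed $k$ and $\gl\to0$,
\[
\ell_{W_k}\big(x,D(U_k+\gl\psi_k),\gl(U_k+\gl\psi_k)\big)=\gl(X\psi_k+g_k)+O(\gl^2).
\]
With $\gl_1=1$, choose $0<\gl_k\leq\gl_{k-1}/2$ so small that $\varphi_k=U_k+\gl_k\psi_k$ satisfies
\begin{equation}\label{choice}
\|\varphi_k-U_k\|_{C^1}\leq1/k,\qquad|\ell_{W_k}(x,D\varphi_k,\gl_k\varphi_k)|\leq2\gl_k/k.
\end{equation}

Fix $\zeta\in C_c^\infty((-1,1))$ with $|\zeta'|\leq1/2$ and $\zeta(t)=t/2$ near $0$. Let $r>0$ be so small that $Q_k(t)=q_kt$ on $[-r,r]$, and set
\[
Q_{k+1}(t)=Q_k(t)+(-1)^k\,r\,\zeta(t/r),\qquad|t|\leq\pi.
\]
Then $|Q_{k+1}'|\leq1$, and $Q_{k+1}(t)=q_{k+1}t$ near $0$. Since $b$ is flat at $0$, the difference $W_{k+1}-W_k=(-1)^kb(t)\zeta'(t/r)$ tends to zero in $C^k$ as $r\to0$. We choose $r$ with $\|W_{k+1}-W_k\|_{C^k}\leq\gl_k/(2k)$. This completes the inductive step.

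The functions $W_k$ converge in $C^\infty$ to some $W$, with $|W|\leq1/4$ and $\|W-W_k\|_\infty\leq\gl_k/k$. The assertions now follow from \eqref{choice}, since $|Q_k|\leq\pi$ and $U_k(0)=1-q_k/6$.
\end{proof}

Fix this $W$, and regard $\ell=\ell_W$ as a function on $T^*\T^n\times\R$, $n\geq2$.

\begin{Pro}\label{diverge}
Let $H$ satisfy {\rm(D)} on $\T^n$, with $1\leq H_u\leq5$. Suppose that $H=\ell$ on
\[
\Omega=\big\{(x,p,s):|p_1|,|p_2|\leq\tfrac32,\ p_3=\dots=p_n=0,\ |\ell(x,p,0)|\leq\tfrac12,\ |s|\leq1\big\}.
\]
Then $c(G)=0$, and the solutions of \eqref{ND} do not converge.
\end{Pro}

\begin{proof}
Regard $\varphi_k$ as a function on $\T^n$. By Lemma \ref{construct}, $\ell(x,D\varphi_k,0)\to0$ uniformly. So for large $k$ we have $(x,D\varphi_k(x),s)\in\Omega$ whenever $|s|\leq1$. In particular $G(x,D\varphi_k)\to0$ uniformly. Testing a critical solution with $\varphi_k$ from above and from below gives $\min_xG(x,D\varphi_k)\leq c(G)\leq\max_xG(x,D\varphi_k)$. Hence $c(G)=0$.

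The family $H(x,p,\gl u)$ is admissible. Since $H_u\geq1$, for large $k$ the functions $\varphi_k-3/k$ and $\varphi_k+3/k$ are a classical subsolution and a classical supersolution of \eqref{ND} with $\gl=\gl_k$. By Proposition \ref{comp}, $\|u^{\gl_k}-\varphi_k\|_\infty\leq3/k$. Thus $u^\gl(0)$ accumulates at both $1$ and $11/12$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{R3}{\rm(2)} and {\rm(3)}]
Let $\chi\in C^\infty(\R)$ be odd, nondecreasing, and concave on $[0,\infty)$, with $|\chi|\leq2$ and $\chi(t)=t$ for $|t|\leq3/2$. Then $0\leq\chi'\leq1$.

(2) The boundary of $K$ contains a segment, so $n\geq2$. After an affine change of coordinates, $0$ is interior to $K$ and $(t,1,0,\dots,0)\in\partial K$ for $|t|\leq3$. The gauge $\gamma(p)=\inf\{r>0:p\in rK\}$ then satisfies $\gamma(t,r,0,\dots,0)=r$ for $|t|\leq3r$. Put
\[
H(x,p,s)=\gamma\big(p_1,\,1+\ell(x,p,0),\,p_3,\dots,p_n\big)-1+s\,\big(3+\chi(p_1)\cos x_2\big).
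\]
The argument of $\gamma$ is an invertible affine function of $p$. So $H$ satisfies (D), and each set $\{G(x,\cdot)\leq0\}$ is affinely equivalent to $K$. Moreover $1\leq H_u\leq5$, and $H=\ell$ on $\Omega$. Proposition \ref{diverge} applies.

(3) The function $|\chi''|$ is smooth and vanishes on $[-3/2,3/2]$. Hence there is a superlinear $\Psi\in C^\infty(\R)$ which vanishes on this interval and satisfies $\Psi''\geq2|\chi''|$. Put
\begin{equation}\label{smoothH}
H(x,p,s)=\ell(x,p,0)+3s+\chi(s)\chi(p_1)\cos x_2+\sum_{i=1}^n\Psi(p_i).
\end{equation}
Its Hessian in $p$ is diagonal with nonnegative entries, so $H$ is convex in $p$. It is smooth and superlinear, $1\leq H_u\leq5$, and $H=\ell$ on $\Omega$. Proposition \ref{diverge} applies again.
\end{proof}

\begin{Rem}\label{notdiff}
In these examples (A1), (A2) and (A4) hold, so it is (A3) that fails. Let $L(x,v,s)$ be the Lagrangian of \eqref{smoothH}, and let $e_2$ be the second basis vector. Then $L(0,e_2,0)=0$, and the choices $p_1=\pm3/2$ give $L(0,e_2,s)\geq-3s+\frac32|s|$ for $|s|\leq1$. So $L$ is not differentiable in $s$ at $s=0$, although $H$ is smooth.
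\end{Rem}

The same example shows that Theorem \ref{nonconvex} fails without strictness. This refines Ziliotto's result \cite{Zil}, in which the Hamiltonian is continuous and nonconvex.

\begin{Cor}\label{quasi}
There is a superlinear $P\in C^\infty(T^*\T^2)$ with critical value $0$, such that all sublevel sets of $P(x,\cdot)$ are convex, $D_pP\ne0$ on $\{P=0\}$, and the solutions of $\gl u+P(x,Du)=0$ do not converge.
\end{Cor}

\begin{proof}
With $H$ as in \eqref{smoothH} and $n=2$, define $P$ by $H(x,p,-P(x,p))=0$. Since $1\leq H_u\leq5$, the function $P$ is smooth, has the sign of $G$, and satisfies $|P|\geq|G|/5$. The sets $\{P(x,\cdot)\leq a\}=\{H(x,\cdot,-a)\leq0\}$ are convex. As $G(x,(0,-3/2))<0$, convexity gives $D_pG\neq0$ on $\{G=0\}$, and so $D_pP\neq0$ there. Finally, $s+P(x,p)$ has the sign of $H(x,p,s)$. So the discounted equation has the same solutions as \eqref{ND}.
\end{proof}

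Our last example shows that the strictness in (A4) is needed even for a smooth Tonelli Hamiltonian which is a strictly increasing cubic polynomial in $u$. Ni and Zavidovique \cite{NZ} mention counterexamples to their theorem in which the dependence on $u$ is infinitely flat.

\begin{ex}[A degenerate leading term]
Take $\beta\in C_c^\infty((3/4,3/2))$ with $0\leq\beta\leq1$ and $\beta(1)=1$. For $k\geq1$ put $\beta_k(t)=\beta(2^kt)$, $|t|\leq\pi$, and $\eta_k=2^{-7^k}$. The $\beta_k$ have disjoint supports, and $\alpha=\sum\eta_k\beta_k$ and $V=\sum\eta_k^3\beta_k$ are smooth on $\T$. On $\T^2$ let
\[
H(x,p,s)=\tfrac12p_1^2+\tfrac12(p_2+\sin x_2+1)^2-\tfrac12-V(x_1)+\alpha(x_1)(1+\cos x_2)\,s+s^3.
\]
The function $\cos x_2$ is a subsolution of $G=0$, and the uniform measure on $\{x_1=0,\ v=e_2\}$ is closed and has action zero. So $c(G)=0$. The family $H(x,p,\gl u)$ is admissible, and it satisfies (A1)--(A3) with $F$ nondecreasing in $u$. We claim that
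\[
A(\gl)=\frac1{2\pi}\int_0^{2\pi}(1+\cos x_2)\,u^\gl(0,x_2)\,dx_2
\]
has no limit as $\gl\to0$.

Since $G\geq p_2+\sin x_2-V$, integration of \eqref{ND} in $x_2$ gives
\[
\gl\,\alpha(x_1)\int_0^{2\pi}(1+\cos x_2)\,u^\gl(x_1,x_2)\,dx_2\leq2\pi V(x_1)+C\gl^3
\]
for almost every $x_1$, and hence for every $x_1$. Take $x_1=2^{-k}$ and $\gl=\eta_k$. As the $u^\gl$ are equi-Lipschitz, we get $\limsup_kA(\eta_k)\leq0$.

Now take $\gl=\eta_k^3$. Let $-\delta<0$ be the mean of $(\cos x_2-\frac14)^3$, and let $\psi(x_2)$ be a periodic primitive of $-\delta-(\cos x_2-\frac14)^3$. Put $\varphi=\cos x_2-\frac14+\gl^3\psi$. For large $k$ we have $\varphi\leq1$, and so
\[
H(x,D\varphi,\gl\varphi)\leq-\delta\gl^3+O(\gl^6)+\sum_j\eta_j(2\eta_k^3-\eta_j^2)\beta_j(x_1).
\]
The terms with $j\leq k$ are nonpositive. The others add up to at most $2\eta_k^3\eta_{k+1}=2\eta_k^{10}=o(\gl^3)$. Thus $\varphi$ is a subsolution for large $k$, and $u^\gl\geq\varphi$. Hence $\liminf_kA(\eta_k^3)\geq1/4$, which proves the claim.
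\end{ex}

\end{document}
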